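\documentclass[12pt]{article} \textwidth=6in \oddsidemargin=0in
\usepackage{amsmath,amssymb}
\begin{document}
\def\be{\begin{equation}} \def\ee{\end{equation}}
\def\bc{\begin{center}} \def\ec{\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}}
\def\noi{\noindent} \def\vs{\vskip2ex}
\def\la{\lambda} \def\s{\sigma} \def\ka{\kappa} \def\ep{\varepsilon}
\def\rb{\bar\rho} \def\dr{\partial\rho}
\def\C{\mathcal C} \def\E{\mathcal E} \def\Hc{\mathcal H}
\def\Q{\mathbb Q} \def\PP{\mathbb P} \def\en{\mathfrak h}

\bc{\bf\large Current Fluctuations in the Symmetric Simple\\ \vskip.5ex
Exclusion Process with a Battery}\ec

\bc{\bf I. Introduction}\ec

Bodineau, Derrida and Lebowitz \cite{BDL} studied a way of driving the symmetric simple exclusion process (SSEP) out of equilibrium without reservoirs. There are $N$ particles on a ring with sites $1,\ldots,L$, at most one to a site. Across each bond $(i,i+1)$ with $1\le i<L$ a particle jumps at rate 1 in either direction, provided the target is empty. The remaining bond is the {\it battery}. Across it a particle jumps from $L$ to 1 at rate $G$ and from 1 to $L$ at rate $H$, again if the target is empty, where $G>H\ge0$. We write $\eta_i\in\{0,1\}$ for the occupation of site $i$, and $Q_t$ for the net number of jumps from $L$ to 1 up to time $t$. The large deviations of $Q_t$ are determined by
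\[\mu_L(\la)=\lim_{t\to\infty}t^{-1}\log E\,e^{\la Q_t}.\]

Jonckheere and Derrida \cite{JD} recently predicted the limit of $L\mu_L(\la)$ as $L\to\infty$ at fixed density. They make two assumptions: that the most likely density profile producing a given current does not depend on time, and that the densities on the two sides of the battery always satisfy a fixed relation. They ask for a mathematical justification of both. For the one-way battery, $H=0$, they report that their simulations do not decide whether the prediction is correct.

The first assumption is the additivity principle of \cite{BD1}. For SSEP between two reservoirs it follows from convexity \cite{BDGJL}. On a ring where the driving force is spread over all the bonds it can fail, because a travelling wave may do better than any fixed profile \cite{BD2}. For a battery the relation between the two densities is nonlinear, and the convexity argument does not apply to currents smaller than the typical one.

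We prove the prediction for all $\la$ and all densities when $H=0$, and also when $G/H\le e$. For the other batteries we prove it for all $\la$ outside an explicit bounded interval, which does not contain 0. Inside that interval the question remains open. At half filling we obtain a closed formula for $\la\ge0$ and show that a strong battery causes a dynamical phase transition. When $H=0$ there is a transition exactly at the typical current.

The battery enters our upper bound only through two numbers, the densities on its two sides. For each history of these numbers we construct a test function by solving a linear parabolic equation whose boundary data are determined by that history. The solution is an average of its boundary data, so Jensen's inequality reduces the time-dependent problem to a time-independent one. The exponential martingales that we use come from \cite{KOV}, and the use of entropy to get local equilibrium comes from \cite{GPV}. The lower bound is of Donsker--Varadhan type, in the form with divergence-free flows of \cite{BFG}.

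The local equilibrium estimates are proved in the Appendix.

\bc{\bf II. Statement of results}\ec

Throughout, $G$ and $H$ are fixed and $N/L\to\rb\in(0,1)$. We set $\s(\rho)=\rho(1-\rho)$ and, for $r=(r_0,r_1)\in[0,1]^2$,
\[c(r)=G\,r_1(1-r_0)-H\,r_0(1-r_1),\qquad \C=\{r:c(r)=0\}.\]
A {\it profile} is a function $\rho:[0,1]\to[0,1]$ with $\rho'\in L^2$ and $\int_0^1\rho\,dx=\rb$. We write $\dr=(\rho(0),\rho(1))$. For a real number $q$ and a profile $\rho$ we define\footnote{Where $\s(\rho)=0$ the integrand is 0 if $q+\rho'=0$ and is $+\infty$ otherwise.}
\[F(q,\rho)=\la q-\int_0^1\frac{(q+\rho')^2}{4\s(\rho)}\,dx,\qquad
\Psi(\la)=\sup\{F(q,\rho):\dr\in\C\}.\]
The prediction, formulas (30), (31) and (41) of \cite{JD}, is
\be\lim_{L\to\infty}L\,\mu_L(\la)=\Psi(\la).\label{main}\ee

For the two-way battery, $H>0$, we set
\[B=\log(G/H),\qquad \la_B=\frac12\min\Big\{1,\frac1{\sinh(B/2)}\Big\}.\]

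\noi{\bf Theorem 1}. If $H>0$ then (\ref{main}) holds for $\la\ge-\la_B$ and for $\la\le-B+\la_B$. In particular it holds for all $\la$ when $B\le1$.
\vs

\noi{\bf Corollary 1.1}. If $\rb=1/2$ and $\la\ge0$ the limit is
\be\Psi(\la)=\left({\rm arccosh}\,\frac{\sqrt G\,e^{\la/2}+\sqrt H\,e^{-\la/2}}{\sqrt G+\sqrt H}\right)^2.\label{half}\ee

This is the function found in \cite{DDR} for SSEP between reservoirs with densities $\sqrt G/(\sqrt G+\sqrt H)$ and $\sqrt H/(\sqrt G+\sqrt H)$. It continues analytically to all real $\la$, but for a strong battery the continuation is not the limit.
\vs

\noi{\bf Corollary 1.2}. If $\rb=1/2$ and $B$ is sufficiently large, then no pointwise limit of a subsequence of $L\mu_L$ is analytic on the whole real line.
\vs

For the one-way battery there is no restriction on $\la$.
\vs

\noi{\bf Theorem 2}. If $H=0$ then (\ref{main}) holds for all real $\la$.
\vs

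The map $\eta_i\to1-\eta_{L+1-i}$ preserves the dynamics and $Q_t$, and replaces $\rb$ by $1-\rb$. The corresponding map $\rho(x)\to1-\rho(1-x)$ preserves $F$ and the condition $\dr\in\C$. So it is enough to consider $\rb\le1/2$.
\vs

\noi{\bf Corollary 2.1}. Suppose $H=0$, $\rb\le1/2$ and $\la<0$. There are $k>0$ and $z\in(\rb,1)$ such that $V(\rho)=(1+k\,\s(\rho)(z-\rho))^{-1/2}$ satisfies
\be\int_0^z(\rho-\rb)\,V\,d\rho=0,\qquad \int_0^z\frac{1-V}{2\s}\,d\rho=-\la,\label{kz}\ee
and for any such $k$ and $z$
\[\Psi(\la)=-\frac k4\,(z-\rb)\Big(\int_0^zV\,d\rho\Big)^2.\]

\noi{\bf Corollary 2.2}. If $H=0$ and $\rb=1/2$ then (\ref{half}) holds for $\la\ge0$, and
\[\Psi(\la)=\la+\frac{\la^2}6+O(\la^3)\ \ {\rm as}\ \la\downarrow0,\qquad
\Psi(\la)=\la+\frac{\la^2}5+O(|\la|^3)\ \ {\rm as}\ \la\uparrow0.\]

\noi{\bf Remark 2.1}. In \cite{JD} two values, $1/3$ and $2/5$, are found for the scaled variance of the current in this case, according to the order of the limits $H\to0$ and $\rb\to1/2$. We see that they are the two one-sided second derivatives of $\Psi$ at 0. For $\la<0$ the optimal profile that we construct is not invariant under $\rho(x)\to1-\rho(1-x)$. (Transitions that break a particle-hole symmetry were predicted for other diffusive systems in \cite{BKL}.) We make no claim about the limit of $L\mu_L''(0)$ itself, or about the rate of convergence in (\ref{main}).

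\bc{\bf III. Proofs of the results}\ec

\bc{\bf A. The upper bound}\ec

Define the convex function
\[\Phi(g,a)=\max_{0\le\rho\le1}\,[\s(\rho)\,g^2+\rho\,a].\]
For a smooth function $g$ on $[0,1]$ with $\int_0^1g\,dx=\la$, and a real number $\ka$, we set
\[U(g,\ka;r)=\int_0^1\Phi(g,g'+\ka)\,dx-\ka\rb+g(0)\,r_0-g(1)\,r_1.\]
From $(q+\rho')^2/4\s\ge g\,(q+\rho')-\s g^2$ and an integration by parts we get
\be F(q,\rho)\le U(g,\ka;\dr).\label{dual}\ee
There is equality when
\be q+\rho'=2\s(\rho)\,g,\qquad g'+\ka=(2\rho-1)\,g^2.\label{EL}\ee

In the following lemma the test function is allowed to depend on $r$.
\vs

\noi{\bf Lemma 1}. Let $g$ and $\ka$ be as above. Let $D$ be smooth on $[0,1]$, with $D(1-x)=-D(x)$ and $D\ne0$ on $[0,1/2)$. Let $\omega$ be real and $M\ge0$, and set
\[U_\tau(r)=U(g+\tau D,\ka+\tau\omega;r),\qquad U^*=\max_{r\in\C}\,\min_{|\tau|\le M}U_\tau(r).\]
Then $\Psi(\la)\le U^*$ and $\limsup L\mu_L(\la)\le U^*$.
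\vs

\noi{\bf Proof}: The first statement follows from (\ref{dual}), since $\int_0^1 D\,dx=0$. We prove the second in four steps.

{\it The tilted process}. Let $w(\eta,\eta')$ be the jump rates and $\chi(\eta,\eta')\in\{0,\pm1\}$ the increment of $Q_t$ in a jump. By the Perron--Frobenius theorem there is a positive function $f$ on the $N$-particle configurations with
\be\sum_{\eta'}w(\eta,\eta')\Big(e^{\la\chi(\eta,\eta')}\frac{f(\eta')}{f(\eta)}-1\Big)=\mu_L(\la)\quad\hbox{for all }\eta.\label{PF}\ee
Let $\Q$ be the stationary chain with rates $w\,e^{\la\chi}f(\eta')/f(\eta)$, let $\nu$ be its one-time distribution, and let $\PP$ be the original chain started from $\nu$. On $[0,t]$ the density of $\Q$ with respect to $\PP$ is $e^{\la Q_t-\mu_Lt}f(\eta(t))/f(\eta(0))$. So if $E_\Q Q_t=Jt$, the relative entropy is $\en t$, where
\be\en=\la J-\mu_L(\la).\label{ent}\ee

Let $R=(R_0,R_1)$ be the averages of $\eta$ over the first and the last $\ell=\lfloor L^{7/8}\rfloor$ sites. For fixed $n$, cut $[1,L]$ into blocks of $n$ sites (and a remainder), and define
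\[W_n=\frac1n+\frac1L\sum_{\rm blocks}\Big|\frac12\sum_{i,\,i+1\in\,{\rm block}}(\eta_i-\eta_{i+1})^2-n\,\s(\hbox{block average})\Big|.\]
We show in the Appendix that under $\Q$, as $L\to\infty$:

\noi(a) $E[\varphi(R)(\eta_1-R_0)]\to0$ and $E[\varphi(R)(\eta_L-R_1)]\to0$ for bounded $\varphi$;

\noi(b) ${\rm dist}(R,\C)\to0$ in probability;

\noi(c) $E|R(t)-R(t')|\to0$ uniformly for $|t-t'|\le L^{3/2}$;

\noi(d) $\lim_{n\to\infty}\limsup_{L\to\infty}E\,W_n=0$.

{\it The test functions}. Fix $\ep\in(0,1/8)$ and an integer $T\ge1$. For the rest of this proof time is measured in units of $L^2$. Constants $C$ do not depend on $\ep,\,T,\,n,\,L$, while $C_\ep$ may depend on $\ep$.

Set $\delta=1/\lceil\sqrt L\,\rceil$. Fix a smooth $\phi\ge0$ supported in $(-1,1)$ whose integer translates sum to 1. A {\it schedule} is a function
\[s(t)=\sum_{j=0}^{T/\delta}s_j\,\phi(t/\delta-j),\qquad s_j\in\ep\mathbb Z\cap[-M,M].\]
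There are $e^{o(L)}$ schedules, and each satisfies $|s|\le M$ and $|s'|\le C/\delta$.

Let $x_\ep=1/2-\ep$. Consider the diffusion on $[0,x_\ep]$ with generator
\[\partial_x^2+\frac{D'-\omega}D\,\partial_x,\]
reflected at $x_\ep$, and let $S_x$ be the time it takes to reach 0 from $x$. Extend the definition by $S_x=S_{x_\ep}$ on $[x_\ep,1/2]$ and $S_{1-x}=S_x$. We have $E\,S_x\le C_\ep$. Given a schedule we define
\[\theta(x,t)=E\,s(t+S_x),\qquad \psi(x,t)=\int_0^x(g+\theta D)\,dy.\]
Since $\theta D$ is odd about $1/2$ we have $\psi(1,t)-\psi(0,t)=\la$. On $[0,x_\ep]$ the function $\theta$ is a smooth solution of
\be D\,\theta_t+(D\,\theta_x)_x=\omega\,\theta_x,\qquad \theta(0,t)=s(t),\qquad\theta_x(x_\ep,t)=0.\label{pde}\ee
Clearly $|\theta|\le M$ and $|\theta_t|\le C/\delta$. Regarding (\ref{pde}) as an equation in $x$ we then find that $|\theta_x|$ and $|\theta_{xx}|$ are at most $C_\ep/\delta$. Near the midpoint there is a better bound. The interior estimate for parabolic equations gives $|\theta_t(1/4,t)|\le C$, and by the strong Markov property the same bound holds for all $x\in[1/4,3/4]$.

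The function $\psi_t+D\theta_x-\omega\theta$ is continuous and even about $1/2$. Its $x$-derivative vanishes on $[0,x_\ep]$ by (\ref{pde}), and equals $D\theta_t$ on $[x_\ep,1/2]$. So it is everywhere within $C\ep$ of its value at $1/2$. This says that
\be\psi_t+\psi_{xx}=g'+\ka+\theta\,(D'+\omega)-b(t)+O(\ep),\label{heat}\ee
where $b(t)=\ka+\omega\,\theta(1/2,t)-\psi_t(1/2,t)$.

{\it The martingales}. Let $x_i=(i-1)/(L-1)$. A jump across the battery does not change $\la Q+\sum_i\psi(x_i,t)\,\eta_i$. So the value $Z_s$ at time $T$ of the exponential martingale of this quantity, which has mean one under $\PP$, satisfies
\be\log Z_s\ge\la Q-CL-L\int_0^T\Hc\,dt.\label{mart}\ee
Here $Q$ is the current up to that time and, with $d_i=\psi(x_{i+1},t)-\psi(x_i,t)$,
\[\Hc=\frac1L\sum_i\psi_t(x_i,t)\,\eta_i+L\sum_{i<L}\Big[(\eta_i-\eta_{i+1})\sinh d_i+(\eta_i-\eta_{i+1})^2(\cosh d_i-1)\Big].\]
Taylor's formula and summation by parts give, with error at most $C_\ep/(\delta L)=o(1)$,
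\[\Hc=\frac1L\sum_i(\psi_t+\psi_{xx})\,\eta_i+\frac1{2L}\sum_{i<L}\psi_x^2\,(\eta_i-\eta_{i+1})^2+\psi_x(0,t)\,\eta_1-\psi_x(1,t)\,\eta_L.\]
We substitute (\ref{heat}). The coefficients $g'+\ka+\theta(D'+\omega)$ and $\psi_x^2=(g+\theta D)^2$ are bounded by $C$ and vary by $o(1)$ over a block of $n$ sites. Therefore the two sums together are at most
\[\int_0^1\Phi_x(\theta(x,t))\,dx-b(t)\,\frac NL+C\ep+CW_n+o(1),\]
where
\[\Phi_x(\tau)=\Phi\big(g+\tau D,\ g'+\ka+\tau(D'+\omega)\big).\]
This function is convex in $\tau$. By Jensen's inequality and $E\,S_x\le C_\ep$,
\[\int_0^T\Phi_x(\theta(x,t))\,dt\le E\int_0^T\Phi_x(s(t+S_x))\,dt\le\int_0^T\Phi_x(s(t))\,dt+C_\ep.\]
Similarly $\int_0^Tb\,dt$ is within $C_\ep$ of $\int_0^T(\ka+\omega s)\,dt$. Since $\theta=s$ at $x=0$ and $x=1$, we have shown that, uniformly over all schedules and all trajectories,
\be\int_0^T\Hc\,dt\le\int_0^T\Big[U_{s(t)}(\eta_1,\eta_L)+C\ep+CW_n\Big]\,dt+C_\ep+o(1).\label{path}\ee

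{\it The choice of schedule}. Let $\tau(r)$ be the point of $[-M,M]$ that minimizes the strictly convex function $U_\tau(r)+\ep\tau^2$. It is continuous in $r$, and $U_{\tau(r)}(r)\le U^*+\ep M^2$ on $\C$. Choose the random schedule for which $s_j$ is $\tau(R(j\delta))$, rounded toward 0. Since $U_\tau(r)$ is Lipschitz in $\tau$ and affine in $r$, we may use (c), (a) and (b) in turn to obtain, uniformly for $t\in[0,T]$,
\begin{align*}
E_\Q\,U_{s(t)}(\eta_1,\eta_L)&\le E_\Q\,U_{\tau(R)}(\eta_1,\eta_L)+C\ep+o(1)\\
&=E_\Q\,U_{\tau(R)}(R)+C\ep+o(1)\ \le\ U^*+C\ep+o(1).
\end{align*}
The random $Z_s$ is at most the sum of the $Z_s$ over all schedules, and that sum has mean $e^{o(L)}$ under $\PP$. The entropy inequality therefore gives $E_\Q\log Z_s\le\en TL^2+o(L)$. Combining this with (\ref{ent}), (\ref{mart}) and (\ref{path}), and dividing by $TL$, we get
\[L\mu_L(\la)\le U^*+C\ep+C\,E_\Q W_n+C_\ep/T+o(1).\]
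Now let $L$, $n$ and $T$ tend to infinity in that order, using (d), and then let $\ep\to0$.

\bc{\bf B. The lower bound}\ec

We call a pair $(q,\rho)$ {\it regular} if $\rho$ is a $C^2$ profile and one of the following holds:

\noi(i) $H>0$, $\dr\in\C$, and $0<\rho<1$ on $[0,1]$;

\noi(ii) $H=0$, $0<\rho<1$ on $[0,1)$, $\rho(1)=0$, and $\rho'(1)=-q<0$.
\vs

\noi{\bf Lemma 2}. For a regular pair, $\liminf L\mu_L(\la)\ge F(q,\rho)$.
\vs

\noi{\bf Proof}: Set $h=1/(L-1+\gamma)$, where $\gamma=0$ in case (i) and $\gamma=1/(G(1-\rho(0)))$ in case (ii). Let $p_i$ be the value at $(i-1)h$ of $\rho$ plus a multiple of a fixed smooth bump supported in $(0,1)$. The multiple is chosen so that $\sum p_i=N$, and it tends to 0. Then
\be c(p_1,p_L)=0\ \ \hbox{in case (i)},\qquad G\,p_L(1-p_1)=qh+O(h^2)\ \ \hbox{in case (ii)}.\label{ends}\ee
Let $\pi$ be the Bernoulli product measure with parameters $p_1,\ldots,p_L$, and $\tilde\pi$ the one on $\{0,1\}^{L-2}$ with parameters $p_3,\ldots,p_L$. Set $Z=\pi(\sum\eta_i=N)$. By the local limit theorem,\footnote{If $S$ is a sum of independent Bernoulli variables with mean $m$ and variance $v$, then $\sqrt{2\pi v}\,P(S=j)-e^{-(j-m)^2/2v}\to0$ as $v\to\infty$, uniformly in $j$ and in the parameters. See \cite{P}.} $Z$ is of order $L^{-1/2}$, and the $\pi$-probability that $L-2$ given sites hold $N-1$ particles is $Z(1+o(1))$, uniformly in the choice of the sites.

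An {\it edge} is a pair $(\eta,\eta')$ of $N$-particle configurations in which $\eta'$ comes from $\eta$ by a jump $i\to i+1$ or $L\to1$. For an edge we set
\[a=\pi(\eta)\,w(\eta,\eta'),\qquad b=\pi(\eta')\,w(\eta',\eta),\qquad y=\la\chi(\eta,\eta')+\log\frac{f(\eta')}{f(\eta)}.\]
If we multiply (\ref{PF}) by $\pi(\eta)$ and sum we get
\be Z\mu_L(\la)=\sum_{\rm edges}[a(e^y-1)+b(e^{-y}-1)].\label{edges}\ee
The summand is at least $(a-b)y+\min(a,b)\,y^2$. So for any real $j$ it is at least
\be jy-\frac{(j-a+b)^2}{4\min(a,b)}.\label{loss}\ee
When $b=0$ and $j\ge0$ we use instead the bound $jy-(j-a)^2/a$, which follows from $j\log(j/a)-j+a\le(j-a)^2/a$. In either case we call the subtracted term the {\it loss}. We shall choose the numbers $j$ to be a superposition of cycles, so that $f$ drops out of $\sum jy$.

Fix a small $\ep>0$ and set $n=\lfloor\ep L\rfloor$. Take $\zeta\in\{0,1\}^{L-2}$ with $N-1$ particles, and sites $X,Y\le n$. In the configuration $(1,\zeta,0)$ mark the particle at 1 and the hole at $L$. A marked entry is moved by exchanging it with a neighbor, and exchanges of equal entries are not counted as jumps. Move, in this order, the particle to $X$, the hole to 1, the particle to $n+1$, the hole to $Y$, the particle to $L$, and the hole to~1. We arrive at $(0,\zeta,1)$, and one jump across the battery closes the cycle. Give this cycle the weight $qh\,\tilde\pi(\zeta)/n^2$, and let $j$ be the net weight of all the cycles through an edge. Then
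\be\sum_{\rm edges}jy=\la qh\,Z\,(1+o(1)).\label{gain}\ee

Suppose that deleting two given entries of $\eta$ leaves $\zeta$. Then $\tilde\pi(\zeta)/\pi(\eta)$ equals
\[\Pi=\prod_{l\ {\rm not\ deleted}}\frac{\pi_{l+m_l}(\eta_l)}{\pi_l(\eta_l)}\]
divided by the probabilities of the two deleted entries. Here $\pi_l$ is the Bernoulli law with parameter $p_l$, and $m_l\le2$ is the number of deleted entries to the right of $l$. Under $\pi$ the factors are independent, with mean 1 and variance at most $Ch^2/\s(p_l)$. So $\Pi$ has mean 1 and variance $O(h\log L)$.

A bond $(i,i+1)$ with $i>n$ is crossed once by the marked hole, with the marked particle at $X$, and once by the marked particle, with the marked hole at $Y$. Adding the two contributions gives, for an edge at this bond,
\[j=\frac{qh\,\pi(\eta)}{p_i(1-p_{i+1})}\,A_i,\qquad
A_i=\frac{p_{i+1}}n\sum_{X\le n}\frac{\eta_X}{p_X}\,\Pi_X+\frac{1-p_{i+1}}n\sum_{Y\le n}\frac{1-\eta_Y}{1-p_Y}\,\Pi_Y.\]
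Here $\Pi_X$ and $\Pi_Y$ are products as above, restricted to $l<i$. Hence $E_\pi(A_i-1)^2=O(h\log L)$ for fixed $\ep$. The total loss at this bond is
\[\frac{E_\pi\big[(qhA_i+p_{i+1}-p_i)^2;\ \hbox{the other sites hold }N-1\hbox{ particles}\big]}{4\min\{p_i(1-p_{i+1}),\,p_{i+1}(1-p_i)\}}.\]
The reciprocals of the denominators have sum $O(L\log L)$. So the terms $qh(A_i-1)$ by themselves contribute $O(h^2\log^2L)=o(hZ)$, and by Minkowski's inequality we may replace $A_i$ by 1. What remains is a Riemann sum. In case (ii) its terms stay bounded because $q+\rho'=O(1-x)$. Thus the loss at all these bonds is at most
\[hZ\Big(\int_0^1\frac{(q+\rho')^2}{4\s(\rho)}\,dx+o(1)\Big).\]

A bond with $i\le n$ is crossed at most six times by a cycle, and at each crossing the positions of the marks are determined by $X$, $Y$ and $i$. So $|j|$ is at most $Ch\,\pi(\eta)$ times an average of products $\Pi$. Also $|a-b|\le Ch\,\pi(\eta)$. Since
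\[E_\pi\Big[\Pi^2;\ \sum\eta_l=N\Big]\le2Z+O(h\log L)\le CZ,\]
the loss at these bonds is at most $C\ep hZ$, with $C$ independent of $\ep$.

At the battery $j=qh\,\pi(\eta)\,\Pi/(p_L(1-p_1))$, and we use (\ref{ends}). In case (i) we have $a=b$ and the loss is $O(h^2Z)$. In case (ii) we have $b=0$ and $j/a=\Pi\,(1+O(h))$, and the loss is $O(h^2\log L)$. Both are $o(hZ)$.

We subtract the losses from (\ref{gain}), divide by $hZ$, and let $L\to\infty$ and then $\ep\to0$. By (\ref{edges}) this gives the lemma.

\bc{\bf C. The two-way battery}\ec

We begin with three observations, valid for $H\ge0$.

First, $F$ is concave and upper semicontinuous in $(q,\rho)\in\mathbb R\times H^1$. Because $4\s\le1$ and $|\int\rho'|\le1$, a lower bound on $F$ gives bounds on $|q|$ and $\|\rho'\|_2$. So $F$ attains its maximum when $\dr$ is restricted to $\C$ or to any closed set containing $\C$.

Second, there is a linear profile with $\dr\in\C$ and negative slope $-q_0$, and for it $F(q_0,\rho)=\la q_0$. When $H>0$ we have $q_0<2\min(\rb,1-\rb)$.

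Third, if $q>0$ and $F(q,\rho)$ is finite then
\be\rho>0\ \hbox{on}\ [0,1),\qquad \rho<1\ \hbox{on}\ (0,1].\label{inside}\ee
Indeed $\rho$ cannot equal 0 or 1 on an interval. The integrand is at least $q\rho'/\s(\rho)$, whose integral is infinite over an interval where $\rho$ rises from 0 or rises to 1. For $q<0$ the same holds with the two ends interchanged.
\vs

\noi{\bf Proof of Theorem 1}: The matrix whose Perron eigenvalue is $\mu_L(\la)$ is the transpose of the one for $-B-\la$. Also $\Psi(\la)=\Psi(-B-\la)$. This follows on replacing $q$ by $-q$, because for $q\ne0$, $\dr\in\C$ and finite $F$ we have $0<\rho<1$ and $\int\rho'/\s\,dx=-B$. So it is enough to consider $\la\ge-\la_B$. For $\la=0$ both sides of (\ref{main}) vanish.

{\it The case $\la>0$}. For later use we allow $H=0$ here. The set $K=\{r:c(r)\ge0\}$ is convex. Let $(q,\rho)$ maximize $F$ subject to $\dr\in K$. The maximum is at least $\la q_0$, so $q>0$ and (\ref{inside}) holds. The Euler--Lagrange equations on $(0,1)$ are (\ref{EL}), where the first equation defines $g$ and $\ka$ is the multiplier for the mass. They imply that $\s g^2-qg+\ka\rho$ is a constant $C_0$, and hence that
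\[\rho'^2=q^2+4\s(\rho)\,(C_0-\ka\rho).\]
If $\rho(1)=0$ or $\rho(0)=1$ then $\rho'\to-q$ at that end, and $g=2(\ka\rho-C_0)/(q-\rho')$ stays bounded there. So in all cases $\rho$ and $g$ are smooth on $[0,1]$.

Let $\tilde q$ be real, and let $\tilde\rho$ be a profile with values in $(0,1)$ and with $\partial\tilde\rho=r\in K$. We differentiate $F$ along the segment from $(q,\rho)$ to $(\tilde q,\tilde\rho)$. This may be done under the integral sign, by convexity and monotone convergence. Using (\ref{EL}) we find
\[\Big(\la-\int_0^1g\,dx\Big)(\tilde q-q)+g(0)\,(r_0-\rho(0))-g(1)\,(r_1-\rho(1))\le0.\]
Therefore $\int g\,dx=\la$, and $\dr$ maximizes $g(0)r_0-g(1)r_1$ over $K$.

If $\dr$ were not in $\C$ then by (\ref{inside}) it would be an interior point of $K$, and we would have $g(0)=g(1)=0$. But $g'=-\ka$ at every zero of $g$. So $g$ has at most one zero if $\ka\ne0$, while if $\ka=0$ a zero would force $g\equiv0$. Hence $\dr\in\C$, and
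\be\Psi(\la)=\max\{F(\tilde q,\tilde\rho):\partial\tilde\rho\in K\}=\max_{r\in\C}U(g,\ka;r).\label{K}\ee
Lemma 1 with $M=0$ gives $\limsup L\mu_L(\la)\le\Psi(\la)$. If $H>0$ then (\ref{inside}) and $\dr\in\C$ show that $(q,\rho)$ is regular, and Lemma 2 gives the opposite inequality.

{\it The case $-\la_B\le\la<0$}. Now $H>0$. Let $(q,\rho)$ maximize $F$ subject to $\dr\in\C$. If $q\ne0$ then $0<\rho<1$ on $[0,1]$. If $q=0$ and $\rho$ vanishes somewhere then
\[F\le-\int_0^1\big((\sqrt\rho)'\big)^2dx\le-\max\rho\le-\rb<\la q_0,\]
which is impossible. In the same way $\rho$ cannot take the value 1. So the pair is regular, and Lemma 2 gives the lower bound. Moreover (\ref{EL}) holds, $\int g\,dx=\la$, and $\dr$ is a critical point of $g(0)r_0-g(1)r_1$ on $\C$.

The tangent to $\C$ at $r$ is $(\s(r_0),\s(r_1))$, so $\s(\rho(0))g(0)=\s(\rho(1))g(1)$. Since $g$ has at most one zero, and that one simple, it follows that $g<0$ on $[0,1]$. Set $Y(x)=\exp\int_0^x(1-2\rho)g\,dy$. The ratio of any two values of $Y$ is at least $e^{-|\la|}$, and (\ref{EL}) gives $(Yg)'=-\ka Y$. Therefore
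\[Y(x)\,g(x)=\frac{Y(0)g(0)\int_x^1Y+Y(1)g(1)\int_0^xY}{\int_0^1Y},\]
and so $|g(x)|\ge e^{-2|\la|}\big((1-x)|g(0)|+x|g(1)|\big)$. Integrating, and using $|\la|\le1/2$, we get
\be\tfrac12\,|g(0)+g(1)|\le3|\la|.\label{gbound}\ee

In terms of $u=r_0+r_1-1\in[-1,1]$ the curve $\C$ is
\be r_0-r_1=\coth(B/2)-\sqrt{u^2+\sinh^{-2}(B/2)}.\label{hyp}\ee
The second derivative of the right side has absolute value at most $\sinh(B/2)$. Let $u_*$ be the value of $u$ at the critical point $\dr$. By (\ref{gbound}) and the definition of $\la_B$ we have on $\C$
\be U(g,\ka;r)\le\Psi(\la)+\tfrac32|\la|\sinh(B/2)\,(u-u_*)^2\le\Psi(\la)+\tfrac34(u-u_*)^2.\label{excess}\ee

We apply Lemma 1 with $D=1-2x$, $\omega=2$ and $M=3$, so that $D'+\omega=0$. The function $\Phi(g,a)$ equals $(g^2+a)^2/4g^2$ when $g^2>|a|$ and $\max(a,0)$ otherwise. Its derivative in $g$ is Lipschitz with constant 2, and along our solution that derivative is $2\s g=q+\rho'$. Since
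\[\int_0^1(q+\rho')\,D\,dx=2\rb-\rho(0)-\rho(1),\qquad\int_0^1D^2dx=\tfrac13,\]
we obtain
\[U_\tau(r)\le U(g,\ka;r)+\tau\,(u-u_*)+\tau^2/3.\]
The choice $\tau=-3(u-u_*)/2$ cancels the last term in (\ref{excess}). Thus $U^*\le\Psi(\la)$, and the theorem is proved.
\vs

\noi{\bf Corollary 1.1}: For $\la>0$ write the right side of (\ref{half}) as $\alpha^2$ with $\alpha>0$, so that $\cosh\alpha=\cosh(\la/2+B/4)/\cosh(B/4)$. Set
\[A=\frac{\tanh(B/4)}{\sinh\alpha},\qquad 2\rho(x)-1=A\sinh(\alpha(1-2x)),\qquad q=\alpha\sqrt{1+A^2}.\]
Then $\dr$ is the point of $\C$ with $u=0$, and $\rho'^2=q^2-4\alpha^2\s$. So $g=(q+\rho')/2\s$ is positive and satisfies $qg-\s g^2=\alpha^2$. Differentiating this gives (\ref{EL}) with $\ka=0$. We compute that
\[\int_0^1g\,dx=2\,{\rm artanh}\big(\sqrt{1+A^2}\,\tanh\alpha\big)-B/2=\la,\]
and so $F(q,\rho)=\int(qg-\s g^2)\,dx=\alpha^2$. Now $g(0)=g(1)>0$, and by (\ref{hyp}) the maximum of $r_0-r_1$ on $\C$ is at $u=0$. Therefore (\ref{dual}) shows that $\Psi(\la)=\alpha^2$.
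\vs

\noi{\bf Corollary 1.2}: By Corollary 1.1, an analytic limit would have the value
\[-\big(\arccos(1/\cosh(B/4))\big)^2\]
at $\la=-B/2$. This tends to $-\pi^2/4$ as $B\to\infty$.

If $\rho=\sin^2(v/2)$ then $F(0,\rho)=-\frac14\int v'^2dx$. Set $\alpha=3\pi/4$, and let $v$ equal $\alpha$ on $[0,1/(1+\alpha)]$ and decrease linearly from there to $v(1)=0$. Then $\int\rho\,dx=1/2$ and
\[F(0,\rho)=-\alpha(1+\alpha)/4>-2>-\pi^2/4.\]
The condition $\dr\in\C$ reads $\tan(v(1)/2)=e^{-B/2}\tan(v(0)/2)$. So for large $B$ a modification of $v$ that is small in $H^1$ gives a regular pair with mass $1/2$ and $F>-2$. Lemma 2 now rules out the value above.

\bc{\bf D. The one-way battery}\ec

\noi{\bf Proof of Theorem 2}: Suppose first that $\la>0$. The upper bound was proved in the last subsection. For the lower bound, run the process and one with the same $G$ and a positive $H$ from the same configuration, using the same clocks. The integrated currents of the former are at least those of the latter across every bond. For if they are equal at one bond and ordered at the two neighboring bonds, then a forward jump possible for the latter is possible for the former, and a backward jump possible for the former is possible for the latter. So $\liminf L\mu_L(\la)$ is at least the limit in Theorem 1 for every $H>0$.

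Let $(q,\rho)$ be optimal for $H=0$, and let $0<t<1$. By concavity $F$ is at least $(1-t)\Psi(\la)$ at the pair $(1-t)(q,\rho)+t(0,\rb)$. The boundary values of this pair lie in $(0,1)^2$, and so they belong to the set $K$ for all small $H>0$. By (\ref{K}) the limits in Theorem 1 increase to $\Psi(\la)$ as $H\downarrow0$. This gives the lower bound.

Now suppose that $\la<0$ and, as we may, that $\rb\le1/2$. We first solve (\ref{kz}) for $k\ge0$ and $z\in[\rb,1]$. The first integral is negative when $z=\rb$. When $z=1$ it is nonnegative, and it is positive if $k>0$, since then $V(1-\rho)>V(\rho)$ for $0<\rho<1/2$. The second integral is 0 when $k=0$ and tends to infinity with $k$, uniformly in $z$. The Poincar\'e--Miranda theorem gives a solution, and necessarily $k>0$ and $\rb<z<1$.

Given any such solution, set $q=\int_0^zV\,d\rho$ and $\ka=kq^2/4$, and define $\rho(x)$ by
\[\rho'=-q/V(\rho),\qquad\rho(0)=z.\]
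Then $\rho(1)=0$ and $\rho'(1)=-q$, and the first equation in (\ref{kz}) says that $\rho$ has mass $\rb$. So $(q,\rho)$ is regular. The function
\[g=\frac{q+\rho'}{2\s}=-\frac{qk\,(z-\rho)}{2(1+1/V)}\]
is smooth, with $g\le0$ and $g(0)=0$, and the second equation in (\ref{kz}) says that $\int g\,dx=\la$. We also have
\be\s g^2-qg=\ka\,(z-\rho).\label{first}\ee
Differentiating this gives (\ref{EL}), and integrating it gives
\be F(q,\rho)=-\ka\,(z-\rb).\label{value}\ee
By Lemma 2 this is a lower bound for $\liminf L\mu_L(\la)$.

The set $\C$ consists of the two segments $r_1=0$ and $r_0=1$. On the first, since $g(0)=0$,
\[U(g,\ka;r)=U(g,\ka;\dr)=F(q,\rho).\]
On the second we use $\tilde g(x)=g(1-x)$. From the identity $\Phi(g,-a)=\Phi(g,a)-a$ we get
\[U(\tilde g,-\ka;r)=F(q,\rho)+\ka\,(2\rb-1)\le F(q,\rho).\]
By (\ref{first}) we have $\s g^2<\ka(1-\rho)$, so $(2\rho-1)g^2\le\rho g^2<\ka$. Thus $g'<0$ by (\ref{EL}), and $D=\tilde g-g$ does not vanish on $[0,1/2)$. Apply Lemma 1 with this $D$, with $\omega=-2\ka$ and $M=1$. Taking $\tau=0$ on the first segment and $\tau=1$ on the second we see that $U^*\le F(q,\rho)$. So $\Psi(\la)$ and the limit of $L\mu_L(\la)$ both equal (\ref{value}). This proves Theorem 2 and Corollary 2.1.
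\vs

\noi{\bf Corollary 2.2}: We saw that for $\la>0$ the value of $\Psi$ at $H=0$ is the limit of its values as $H\downarrow0$. So (\ref{half}) holds, and it gives the first expansion.

As $\la\uparrow0$ the second equation in (\ref{kz}) forces $k\to0$, and then
\[V=1-\tfrac12k\,\s(\rho)(z-\rho)+O(k^2\s^2).\]
With $\rb=1/2$ the first equation gives $z=1-k/120+O(k^2)$. It follows that
\[q=1-k/20+O(k^2),\qquad \la=-k/8+O(k^2),\]
and so $q=1+2\la/5+O(\la^2)$. An optimal $q$ is a subgradient at $\la$ of the convex function $\Psi$, and $\Psi(0)=0$. Integration gives the second expansion.

\bc{\bf IV. Appendix -- Local equilibrium for the tilted process}\ec

We prove (a)--(d). Time is again that of the original process. Let $\varpi(\eta,\eta')$ be the mean number of jumps from $\eta$ to $\eta'$ per unit time under $\Q$. Then $\en$ is the sum over all jumps of $\varpi\log(\varpi/\nu w)-\varpi+\nu w$. So for any function $y(\eta,\eta')$,
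\be\sum\varpi\,y\le\en+\sum\nu(\eta)\,w(\eta,\eta')\,(e^y-1).\label{young}\ee

Take $y=\pm\la'/(L-1)$ for jumps to the right and left across the symmetric bonds, and $y=0$ at the battery. The mean current is $J$ across every bond, and the linear terms on the right telescope. This gives $\la'J\le\en+O(1/L)$ for fixed $\la'$. The stationary current of the original chain is the mean of $(\eta_1-\eta_L)/(L-1)$, so Jensen's inequality gives $\mu_L(\la)\ge-|\la|/(L-1)$. Taking $\la'=\la\pm1$ and using (\ref{ent}) we conclude that
\be|J|\le C/L,\qquad\en\le C/L.\label{small}\ee

Define $\E_i=\sum(\sqrt{\nu(\eta)}-\sqrt{\nu(\eta')}\,)^2$, the sum taken over the edges at the bond $(i,i+1)$. Define $\E_0=\sum(\sqrt{G\nu(\eta)}-\sqrt{H\nu(\eta')}\,)^2$, the sum taken over the edges at the battery. In (\ref{young}) take
\[y=\tfrac12\log(\nu(\eta')/\nu(\eta))-\beta\chi(\eta,\eta'),\]
with $\beta=B/2$ if $H>0$ and $\beta=\log L$ if $H=0$. By stationarity the left side is $-\beta J$. On the right, a symmetric bond contributes $-\E_i$ and the battery contributes at most $-\E_0+G/L$. Therefore
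\be\sum_{i=0}^{L-1}\E_i\le C\,\frac{\log L}L.\label{dir}\ee

\noi(a) If $|\varphi|\le1$ and $\varphi$ is unchanged by the exchange of $\eta_i$ and $\eta_{i+1}$, then Schwarz's inequality gives $|E[\varphi\,(\eta_i-\eta_{i+1})]|\le\sqrt{2\E_i}$. Since
\[\eta_1-R_0=\sum_{i<\ell}(1-i/\ell)(\eta_i-\eta_{i+1}),\]
it follows from (\ref{dir}) that $E[\varphi\,(\eta_1-R_0)]=O(\sqrt{\ell\log L/L}\,)$. Here $\varphi$ may be any bounded function of $R$ and $\eta_L$. The other end is similar.

\noi(b) The function $c$ is affine in each variable. So two applications of what was just proved give $E\,c(R)^2=E[c(R)\,c(\eta_1,\eta_L)]+o(1)$. The last expectation equals
\[\sum\big[G\,\nu(\eta)\,c(R(\eta))-H\,\nu(\eta')\,c(R(\eta'))\big]=O(\sqrt{\E_0})+O(1/\ell),\]
the sum taken over the edges at the battery. Thus $E\,c(R)^2\to0$.

\noi(c) Let $m=\lfloor L^{3/4}\rfloor$. The integrated current across any bond up to time $t$ differs by at most $m$ from the average $\bar Q$ of those across $m$ consecutive symmetric bonds next to it. Under $\PP$ the exponential martingale gives
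\[E_\PP\,e^{\pm\bar Q}\le\exp\big(t\sinh(1/m)+tm(\cosh(1/m)-1)\big)\le e^{2t/m}.\]
By the entropy inequality and (\ref{small}), for $t\le L^{3/2}$,
\[E_\Q|\bar Q|\le\en t+\log2+2t/m=O(L^{3/4}).\]
The change in $\ell R_0$ or $\ell R_1$ is the difference of two integrated currents, and $L^{3/4}/\ell\to0$.

\noi(d) By (\ref{dir}), for fixed $n$ the distribution of the occupation variables in a block is within $o(1)$ of an exchangeable distribution, uniformly over the blocks. Under an exchangeable distribution, given the block average $\rho$, the sum $\frac12\sum(\eta_i-\eta_{i+1})^2$ over the block has mean $n\s(\rho)$ and variance $O(n)$. Hence $\limsup_LE\,W_n=O(n^{-1/2})$.

\begin{thebibliography}{99}

\bibitem{BKL} Y.~Baek, Y.~Kafri and V.~Lecomte, {\it Dynamical symmetry breaking and phase transitions in driven diffusive systems}, Phys.\ Rev.\ Lett.\ {\bf 118} (2017), 030604.

\bibitem{BDGJL} L.~Bertini, A.~De Sole, D.~Gabrielli, G.~Jona-Lasinio and C.~Landim, {\it Non equilibrium current fluctuations in stochastic lattice gases}, J.\ Stat.\ Phys.\ {\bf 123} (2006), 237--276.

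\bibitem{BFG} L.~Bertini, A.~Faggionato and D.~Gabrielli, {\it Large deviations of the empirical flow for continuous time Markov chains}, Ann.\ Inst.\ H.\ Poincar\'e Probab.\ Statist.\ {\bf 51} (2015), 867--900.

\bibitem{BD1} T.~Bodineau and B.~Derrida, {\it Current fluctuations in nonequilibrium diffusive systems: an additivity principle}, Phys.\ Rev.\ Lett.\ {\bf 92} (2004), 180601.

\bibitem{BD2} T.~Bodineau and B.~Derrida, {\it Distribution of current in nonequilibrium diffusive systems and phase transitions}, Phys.\ Rev.\ E {\bf 72} (2005), 066110.

\bibitem{BDL} T.~Bodineau, B.~Derrida and J.~L.~Lebowitz, {\it A diffusive system driven by a battery or by a smoothly varying field}, J.\ Stat.\ Phys.\ {\bf 140} (2010), 648--675.

\bibitem{DDR} B.~Derrida, B.~Dou\c cot and P.-E.~Roche, {\it Current fluctuations in the one-dimensional symmetric exclusion process with open boundaries}, J.\ Stat.\ Phys.\ {\bf 115} (2004), 717--748.

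\bibitem{GPV} M.~Z.~Guo, G.~C.~Papanicolaou and S.~R.~S.~Varadhan, {\it Nonlinear diffusion limit for a system with nearest neighbor interactions}, Commun.\ Math.\ Phys.\ {\bf 118} (1988), 31--59.

\bibitem{JD} T.~Jonckheere and B.~Derrida, {\it Current fluctuations of diffusive systems with a battery}, arXiv:2609.18851.

\bibitem{KOV} C.~Kipnis, S.~Olla and S.~R.~S.~Varadhan, {\it Hydrodynamics and large deviation for simple exclusion processes}, Comm.\ Pure Appl.\ Math.\ {\bf 42} (1989), 115--137.

\bibitem{P} J.~Pitman, {\it Probabilistic bounds on the coefficients of polynomials with only real zeros}, J.\ Combin.\ Theory Ser.\ A {\bf 77} (1997), 279--303.

\end{thebibliography}
\end{document}
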